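\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\begin{center}
{\Large\bfseries Freeness and Regular Matroids: A Proof by Counting Triangles\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Liang and Wang that, for an
arrangement over any field whose matroid is regular, four properties coincide:
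freeness, supersolvability, having a nice partition, and having the matroid of
a chordal graph.

The original proof rests on Seymour's decomposition theorem. We observe instead
that freeness and nice partitions give the same two lower bounds on the number
of triangles in a flat. In a binary matroid with no Fano minor, these bounds
imply that a largest flat covering a modular flat is again modular. A maximal
chain of modular flats can therefore be chosen greedily.
\end{abstract}

\section{Introduction}

Let \(\mathcal A\) be a finite central arrangement and let \(M\) be its matroid.
Three classical conditions force the characteristic polynomial of \(M\) to have
only integer roots: supersolvability, introduced by Stanley \cite{stanley}; the
existence of a nice partition, introduced by Terao \cite{terao-nice}; and
freeness of \(\mathcal A\) \cite{terao-field}. The first implies the other two
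\cite{jambu-terao,orlik-terao}, and in general neither implication can be
reversed.

By a theorem of Stanley, the simple graphs with supersolvable cycle matroid are
the chordal ones \cite[Proposition 2.8]{stanley}. Ziegler showed that they
account for all simple supersolvable regular matroids
\cite[Theorem 2.7]{ziegler-binary}. Liang and Wang recently completed the
picture for regular matroids \cite[Theorem 1.1]{liang-wang}.

\begin{theorem}[Liang--Wang]
\label{thm:main}
For a finite central arrangement \(\mathcal A\) over any field whose matroid
\(M\) is regular, the following four conditions are equivalent.
\begin{enumerate}
  \item The arrangement \(\mathcal A\) is free.
  \item The matroid \(M\) is supersolvable.
  \item The ground set of \(M\) has a nice partition.
  \item There is a chordal simple graph \(G\) with \(M\cong M(G)\).
\end{enumerate}
\end{theorem}

The substance of the theorem is that (1) and (3) imply (2). In
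\cite{liang-wang}, the first implication is proved by induction along Seymour's
decomposition of regular matroids \cite{seymour}. The base cases use the
freeness criterion for graphic arrangements, the Kung--Royle classification of
cographic matroids with integer characteristic roots \cite{kung-royle}, and a
computation for \(R_{10}\). The inductive step uses an exact sequence of
derivation modules, an analysis of \(3\)-separations, and Ziegler's theorem on
modular joins. The second implication has a separate proof.

We prove both implications by one elementary argument that needs none of these
tools. It has two ingredients. Write \(\tau(X)\) for the number of triangles,
that is, three-element circuits, contained in \(X\). First, if \(M\) is binary,
then each of (1) and (3) implies that every nonempty flat \(X\) satisfies
\begin{align}
 \tau(X)&\ge |X|-\rk(X), \tag{T1}\label{T1}\\
 \tau(X)&\ge 2|X|-3\rk(X)+1. \tag{T2}\label{T2}
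\end{align}
We call a simple binary matroid with this property \emph{triangle-rich}.
Second, these two bounds allow modular flats to be extended greedily.

\begin{theorem}
\label{thm:greedy}
Let \(M\) be a triangle-rich matroid with no \(F_7\)-minor, and let \(F\) be a
proper modular flat. If \(F'\) has the largest cardinality among the flats
covering \(F\), then \(F'\) is modular. In particular, \(M\) is supersolvable.
\end{theorem}

Both ingredients have precedents. For matroids with integer characteristic
roots, the bound \eqref{T2} is essentially that of Kung and Royle
\cite[Lemma 4.2]{kung-royle}, who used it to find \(3\)-edge cuts in graphs; we
include its short proof. The greedy rule is modeled on the maximum cardinality
search of Tarjan and Yannakakis for chordal graphs \cite{tarjan-yannakakis}.
The simplest flats excluded by \eqref{T1} and \eqref{T2} are the circuits with
at least four elements and \(M^*(K_{3,3})\). These appear as obstructions in the
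work of Cordovil, Forge and Klein \cite{cordovil-forge-klein} and of Douthitt
and Oxley \cite{douthitt-oxley} on chordal matroids. The new step here is
Theorem~\ref{thm:greedy}. Theorems 1.2 and 1.3 of \cite{liang-wang}, which also
apply to nonregular matroids, are neither used nor reproved.

Section~\ref{sec:preliminaries} gives the definitions and states the classical
results that we quote. Section~\ref{sec:triangles} derives the two bounds.
Theorem~\ref{thm:greedy} is proved in Section~\ref{sec:modular}, and
Theorem~\ref{thm:main} in Section~\ref{sec:classification}.
Section~\ref{sec:consequences} contains a numerical criterion and examples.

\section{Preliminaries}
\label{sec:preliminaries}

We refer to \cite{oxley} for matroids and to \cite{orlik-terao} for
arrangements. Let \(M\) be a finite simple matroid on \(E\). Its elements are
\emph{points} and its rank-two flats are \emph{lines}. A flat \(F'\)
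\emph{covers} a flat \(F\) if \(F\subseteq F'\) and \(\rk(F')=\rk(F)+1\). The
characteristic polynomial is
\(\chi(M,t)=\sum_X\mu(\varnothing,X)t^{\rk(E)-\rk(X)}\), where \(X\) runs over
the lattice of flats and \(\mu\) is its M\"obius function. A simple graph is
\emph{chordal} if all its induced cycles are triangles.

\begin{definition}
A flat \(F\) is \emph{modular} if \(\rk(F)+\rk(X)=\rk(F\cap X)+\rk(F\cup X)\)
for all flats \(X\). We call \(M\) \emph{supersolvable} if some maximal chain
of flats consists of modular flats.
\end{definition}

\begin{definition}
A partition of \(E\) is \emph{nice} if all its transversals are independent and
each nonempty flat meets some block in exactly one point.
\end{definition}

\begin{definition}
Let \(\mathcal A\) be a finite set of linear hyperplanes \(H=\ker\alpha_H\) in
\(\mathbb K^\ell\), and put \(R=\mathbb K[x_1,\ldots,x_\ell]\). The
\emph{matroid of \(\mathcal A\)} is the simple matroid represented by the forms
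\(\alpha_H\). We call \(\mathcal A\) \emph{free} if the \(\mathbb K\)-derivations
\(\theta\) of \(R\) with \(\theta(\alpha_H)\in\alpha_HR\) for all
\(H\in\mathcal A\) form a free \(R\)-module.
\end{definition}

We quote the following classical results, which hold over every field. Only the
first is used in proving that (1) and (3) imply (2).
\begin{itemize}
  \item[(A)] If \(\mathcal A\) is free, so is the subarrangement formed by any
  flat \(X\) of its matroid \(M\) \cite[Theorem 1.7(i)]{ziegler-free}. Hence all
  roots of \(\chi(M|X,t)\) are integers, by Terao's factorization theorem
  \cite{terao-field}, \cite[Theorem 4.137]{orlik-terao}.
  \item[(B)] If the matroid of \(\mathcal A\) is supersolvable, then it has a
  nice partition and \(\mathcal A\) is free
  \cite[Proposition 2.67 and Theorem 4.58]{orlik-terao}.
  \item[(C)] If \(G\) is a chordal simple graph, then its cycle matroid \(M(G)\)
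  is supersolvable \cite[Proposition 2.8]{stanley}.
\end{itemize}

A \emph{regular} matroid is one that is representable over all fields. It is
thus \emph{binary}, that is, representable over \(\FF_2\). It also has no minor
isomorphic to the Fano matroid \(F_7\) on \(\FF_2^3\setminus\{0\}\), since
\(F_7\) is representable only in characteristic two. We use nothing else about
regularity.

When \(M\) is binary, we regard \(E\) as a set of nonzero vectors over
\(\FF_2\). For \(Y\subseteq E\), let \(\spn Y\) be the span of \(Y\) and
\(\sigma(Y)\) the sum of its elements, so that \(\cl(Y)=E\cap\spn Y\). The
triangles are the three-element sets with sum zero, and every line is either a
triangle or a pair. By counting dimensions, a flat \(F\) is modular exactly when
\begin{equation}
\label{eq:modular}
 \spn X\cap\spn F=\spn{X\cap F}\qquad\text{for all flats }X.
\end{equation}
Taking \(X=\cl(Y)\), we see that for a modular flat \(F\), a set
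\(Y\subseteq E\), and a vector \(v\ne0\),
\begin{equation}
\label{eq:point}
 \spn Y\cap\spn F=\{0,v\}\quad\Longrightarrow\quad v\in F.
\end{equation}

\section{Triangles in flats of binary matroids}
\label{sec:triangles}

The following lemma, together with (A), extracts all that we need from freeness
and from nice partitions.

\begin{lemma}
\label{lem:count}
Let \(M\) be a simple binary matroid. If \(\chi(M|X,t)\) has only integer roots
for every flat \(X\), or if \(M\) has a nice partition, then \(M\) is
triangle-rich.
\end{lemma}

\begin{proof}
Let \(X\) be a flat with \(n\ge1\) points, rank \(r\), and \(\tau\) triangles.
We first find integers \(e_1,\ldots,e_r\), one of which is \(1\), such that
\begin{equation}
\label{eq:moments}
 \sum_i e_i=n,\qquad \sum_i\binom{e_i}{2}=\tau.
\end{equation}

In the first case, take the roots of \(\chi(M|X,t)\); they include \(1\)
because \(X\ne\varnothing\). There are \(\binom n2-3\tau\) two-point lines in
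\(X\), each with M\"obius value \(1\), and \(\tau\) three-point lines, each with
M\"obius value \(2\). Comparing coefficients gives \(\sum_ie_i=n\) and
\(\sum_{i<j}e_ie_j=\binom n2-\tau\), which is \eqref{eq:moments}.

In the second case, at most \(r\) blocks meet \(X\), because transversals are
independent. Take the sizes of their intersections with \(X\), padded with
zeros. One of these is \(1\), and their sum is \(n\). A line through two points
of one block meets some block exactly once, so it is a triangle whose third
point lies in another block. Conversely, a triangle is dependent, so it has two
points in one block. Thus the triangles in \(X\) correspond bijectively to the
pairs in \(X\) lying in a common block, and \eqref{eq:moments} holds again.

Now \eqref{eq:moments} gives
\[
 \tau-n+r=\sum_i\frac{(e_i-1)(e_i-2)}2,
 \qquad
 \tau-2n+3r=\sum_i\frac{(e_i-2)(e_i-3)}2.
\]
A product of two consecutive integers is nonnegative, and \(e_i=1\) contributes
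\(1\) to the second sum. This proves \eqref{T1} and \eqref{T2}.
\end{proof}

\section{Modular flats of triangle-rich matroids}
\label{sec:modular}

We now prove Theorem~\ref{thm:greedy}. A minimal failure of \eqref{eq:modular}
for \(F'\) will be an independent flat \(C\). The next lemma finds a point of
\(C\) that spans, together with \(F\), a flat larger than \(F'\).

\begin{lemma}
\label{lem:chains}
Let \(M\) be a triangle-rich matroid with no \(F_7\)-minor, let \(C\) be a
nonempty independent flat, and put \(s=\sigma(C)\). Let \(P\) be a nonempty
subset of \(E\setminus C\) such that \(a+s\in E\) for all \(a\in P\), and
\(a+b\in E\setminus C\) for all distinct \(a,b\in P\). Then there is a point
\(c\in C\) such that \(a+s+c\in E\) for all \(a\in P\).
\end{lemma}

\begin{proof}
Put \(k=|C|\). For \(a\in P\), the family
\[
 \cS_a=\{S\subseteq C: a+\sigma(S)\in E\}
\]
contains \(\varnothing\) and \(C\). We must find a set \(C\setminus\{c\}\) that
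lies in every \(\cS_a\).

Let \(S\subsetneq T\) be members of \(\cS_a\) with no member strictly between
them. Since \(C\cup\{a\}\) is independent,
\[
 Z=(T\setminus S)\cup\{a+\sigma(S),\,a+\sigma(T)\}
\]
is a circuit. Its span consists of the vectors \(\sigma(U)\) with
\(U\subseteq T\setminus S\) and the vectors \(a+\sigma(U)\) with
\(S\subseteq U\subseteq T\). The former are points only when \(|U|=1\), as \(C\)
is an independent flat, and the latter only when \(U\in\{S,T\}\). So \(Z\) is a
flat. By \eqref{T1} it contains a triangle, so it is a triangle, and
\(|T\setminus S|=1\). It follows that \(\cS_a\) contains a chain of \(k+1\)
sets, and in particular a set \(C\setminus\{c\}\). It remains to show that
\(\cS_a=\cS_b\) for distinct \(a,b\in P\).

None of \(a,b,a+b\) lies in \(\spn C\), so \(B=C\cup\{a,b\}\) is independent. We
determine the flat \(Y=\cl(B)\). In \(M|Y\), contracting elements of \(B\)
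amounts to setting them equal to zero. The absence of an \(F_7\)-minor
therefore has two consequences.
\begin{itemize}
  \item[(i)] \emph{If \(\varnothing\ne S\subseteq C\), then
  \(a+b+\sigma(S)\notin E\).} Otherwise pick \(c\in S\) and contract
  \(C\setminus\{c\}\). The points
  \[
   c,\quad a,\quad b,\quad a+b,\quad a+s,\quad b+s,\quad a+b+\sigma(S)
  \]
  become the seven nonzero vectors of \(\spn{a,b,c}\).
  \item[(ii)] \emph{The family \(\cS_a\) is a chain, and likewise \(\cS_b\).}
  Otherwise pick \(S,T\in\cS_a\), \(c\in S\setminus T\) and
  \(c'\in T\setminus S\), and contract \(b\) and \(C\setminus\{c,c'\}\). The
  points
  \[
   c,\quad c',\quad b+s,\quad a,\quad a+\sigma(S),\quad a+\sigma(T),\quad a+s
  \]
  become the seven nonzero vectors of \(\spn{a,c,c'}\).
\end{itemize}
Thus \(\cS_a\) and \(\cS_b\) are chains of exactly \(k+1\) sets, and the four
cosets of \(\spn C\) in \(\spn B\) divide \(Y\) into the parts
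\[
 C,\qquad \{a+\sigma(S):S\in\cS_a\},\qquad
 \{b+\sigma(S):S\in\cS_b\},\qquad \{a+b\}.
\]
Hence \(|Y|=3k+3\) and \(\rk(Y)=k+2\).

The cosets of the three points of a triangle sum to zero. So a triangle in
\(Y\) has either one point in each of the last three parts, or one point in
\(C\) and its other two points in a common part. Those of the first kind are the
sets \(\{a+\sigma(S),b+\sigma(S),a+b\}\) with \(S\in\cS_a\cap\cS_b\). Since \(C\)
is independent, those of the second kind correspond to pairs of consecutive
members of \(\cS_a\) or of \(\cS_b\), and there are \(2k\) of them. By
\eqref{T2},
\[
 |\cS_a\cap\cS_b|+2k=\tau(Y)\ge2(3k+3)-3(k+2)+1=3k+1.
\]
Therefore \(|\cS_a\cap\cS_b|\ge k+1\), and \(\cS_a=\cS_b\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:greedy}]
Suppose that \(F'\) is not modular. By \eqref{eq:modular}, there are a flat
\(X\) and a set \(C\subseteq X\) with
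\[
 s:=\sigma(C)\in\spn{F'}\setminus\spn{X\cap F'}.
\]
Fix \(X\), and choose such a set \(C\) of minimum size. Then \(s\ne0\). Also
\(s\notin E\), since otherwise \(s\in X\cap F'\).

The set \(C\) is independent, because a nonempty subset with sum zero could be
dropped. It is a flat, because a subset \(S\) with \(|S|\ge2\) and
\(\sigma(S)\in E\) could be replaced by the single point \(\sigma(S)\in X\).
If a nonempty proper subset \(S\) of \(C\) had \(\sigma(S)\in\spn{F'}\), then
also \(\sigma(C\setminus S)\in\spn{F'}\). By minimality both vectors would lie
in \(\spn{X\cap F'}\), and so would their sum \(s\). Hence
\[
 \spn C\cap\spn{F'}=\{0,s\}.
\]
As \(s\notin E\), this gives \(C\cap F'=\varnothing\) and, by \eqref{eq:point},
\(s\notin\spn F\).

Put \(P=F'\setminus F\). The subspace \(\spn F\) has index two in \(\spn{F'}\),
and its other coset contains \(P\) and \(s\). For \(a\in P\) we have
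\(\spn{C\cup\{a\}}\cap\spn{F'}=\{0,s,a,a+s\}\), and so
\[
 \spn{C\cup\{a\}}\cap\spn F=\{0,a+s\}.
\]
Similarly, \(\spn{a,b}\cap\spn F=\{0,a+b\}\) for distinct \(a,b\in P\). The
vectors \(a+s\) and \(a+b\) are nonzero, so they belong to \(F\) by
\eqref{eq:point}.

Lemma~\ref{lem:chains} now provides \(c\in C\) such that \(c+(a+s)\in E\) for
all \(a\in P\). Together with \(c\), these are \(|P|+1\) distinct points in the
coset \(c+\spn F\), and \(c\notin F\). Thus \(\cl(F\cup\{c\})\) covers \(F\) and
has more points than \(F'\), a contradiction.

Starting from the modular flat \(\varnothing\) and repeatedly passing to a
largest covering flat, we obtain a maximal chain of flats, all of them modular.
\end{proof}

\section{The classification for regular matroids}
\label{sec:classification}

It remains to produce the graph. The next lemma is due to Ziegler
\cite[Theorem 2.7]{ziegler-binary}; we include a proof for completeness.

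\begin{lemma}
\label{lem:graph}
A simple supersolvable binary matroid \(M\) with no \(F_7\)-restriction is
isomorphic to \(M(G)\) for a chordal simple graph \(G\).
\end{lemma}

\begin{proof}
Let \(\varnothing=X_0\subsetneq\cdots\subsetneq X_r=E\) be modular flats with
\(\rk(X_i)=i\). We construct chordal simple graphs \(G_i\) such that the
vertices of \(G_i\) are \(0\) and a basis of \(\spn{X_i}\), and
\(X_i=\{u+v:uv\in E(G_i)\}\). Then \(uv\mapsto u+v\) is the usual binary
representation of \(M(G_i)\), and we use it to identify \(M(G_i)\) with
\(M|X_i\). Let \(G_0\) be the single vertex \(0\).

Given \(G_i\), write \(X_{i+1}\setminus X_i=\{a_1,\ldots,a_m\}\). By
\eqref{eq:point}, \(a_j+a_k\in X_i\) whenever \(j\ne k\). So the vectors
\(f_j=a_1+a_j\), for \(2\le j\le m\), are edges of \(G_i\), and any two of them
lie in a triangle. Pairwise adjacent edges either share a vertex or form a
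triangle. In the latter case \(m=4\), and the points \(a_1\), \(f_j\),
\(a_1+f_j\) for \(j=2,3,4\) form an \(F_7\)-restriction. Hence there are
distinct vertices \(v_1,\ldots,v_m\) with \(f_j=v_1+v_j\) for \(j\ge2\); if
\(m=1\), take any vertex as \(v_1\). They form a clique, since
\(v_j+v_k=a_j+a_k\in X_i\) for \(j\ne k\).

Obtain \(G_{i+1}\) by joining the new vertex \(w=a_1+v_1\notin\spn{X_i}\) to
this clique. The graph remains chordal, and its new edges are \(w+v_j=a_j\).
Finally, take \(G=G_r\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The matroid \(M\) is simple and binary and has no \(F_7\)-minor. By (A) and
Lemma~\ref{lem:count}, each of (1) and (3) makes \(M\) triangle-rich, and hence
implies (2) by Theorem~\ref{thm:greedy}. Conversely, (2) implies (1) and (3) by
(B). Lemma~\ref{lem:graph} and (C) show that (2) and (4) are equivalent.
\end{proof}

\section{Consequences and examples}
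\label{sec:consequences}

The proof also shows that the matroids in Theorem~\ref{thm:main} can be
recognized numerically.

\begin{corollary}
For a simple regular matroid \(M\), the following are equivalent.
\begin{enumerate}
  \item \(M\) is the cycle matroid of a chordal graph.
  \item For every flat \(X\), all roots of \(\chi(M|X,t)\) are integers.
  \item \(M\) is triangle-rich.
\end{enumerate}
\end{corollary}

\begin{proof}
Applying (C), (B) and (A) to any arrangement with matroid \(M\) shows that (1)
implies (2). Lemma~\ref{lem:count} shows that (2) implies (3), and
Theorem~\ref{thm:greedy} with Lemma~\ref{lem:graph} shows that (3) implies (1).
\end{proof}

Ziegler proved that every modular flat of such a matroid lies in a maximal
chain of modular flats \cite{ziegler-binary}. Theorem~\ref{thm:greedy} gives an
explicit rule for the part of the chain above the given flat.

\begin{remark}
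Both bounds are needed in Theorem~\ref{thm:greedy}. The four-element circuit
satisfies \eqref{T2} on all nonempty flats, but violates \eqref{T1}. The matroid
\(M^*(K_{3,3})\) has rank four, nine points and six triangles, and each of its
planes is independent or isomorphic to \(M(K_4\setminus e)\). It therefore
satisfies \eqref{T1} on all flats, but violates \eqref{T2}. Both matroids are
regular, and neither is supersolvable.

The hypothesis on \(F_7\) is needed as well. Ziegler constructed a free
arrangement over \(\FF_2\) that is not supersolvable
\cite[Example 4.2]{ziegler-free}, and its matroid is triangle-rich by (A) and
Lemma~\ref{lem:count}.
\end{remark}

\end{document}
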